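\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\MF}{{\mathcal{MF}}_0}
\newcommand{\PF}{{\mathcal{PF}}_0}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pf}{\noindent{\sl Proof}~~}
\newcommand{\qed}{\hfill{\it q.e.d.}\medskip}

\begin{document}

\begin{center}
{\Large Quantum length, extremal length, and Thurston's boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Chekhov and Penner showed that, on the once-punctured torus, the quantum length of a simple closed curve divided by its graph length has a weak limit as the curve tends to a point of Thurston's boundary. We prove a norm estimate which contains this result and holds on every surface of finite type, closed surfaces included. To each point $X$ of Teichm\"uller space we attach a Toeplitz quantization of the space of measured foliations. The quantum length of a curve differs from its quantized intersection function by a bounded operator, whose norm is comparable, from above and from below, to the square root of the extremal length of the curve on $X$. The same estimate characterizes the length operator of an arbitrary measured foliation. It follows that the Chekhov--Penner limit exists in the norm of operators from the first Sobolev space to the Hilbert space, with a H\"older rate, and that the dilatation of a pseudo-Anosov map is the spectral radius of its quantum operator on that Sobolev space.
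\end{abstract}

\section{Introduction}

The quantization of Teichm\"uller space by Chekhov and Fock \cite{CF} and by Kashaev \cite{K1} provides a Hilbert space $\HH$ on which the mapping class group of a surface $F$ acts by a projective unitary representation $\varphi\mapsto U_\varphi$. Its basic observables are the length operators $L_\gamma$ of simple closed curves. They were diagonalized by Kashaev \cite{K2} in the model case and by Teschner \cite{T3} in general. In the form given to it by Teschner and Vartanov \cite{TV}, the theory covers closed surfaces as well. See \cite{Kim} for the relation of these operators to quantum traces, and \cite{BGKRX} for a probabilistic construction of the modular functor on the Liouville side.

Classically, length extends continuously from weighted curves to the space $\MF$ of measured foliations of compact support \cite{Bo}, whose projectivization $\PF$ is Thurston's boundary. The main theorem of Chekhov and Penner \cite[Section 5.2]{CP} is a quantum version of this fact for the once-punctured torus. With ${\rm p.l.}(\gamma)=L_\gamma/2$ the proper length and ${\rm g.l.}(\gamma)$ a graph length, it states that
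\begin{equation}\label{ratio}
{\rm p.l.}(\gamma)/{\rm g.l.}(\gamma)
\end{equation}
converges weakly as $\gamma$ converges in $\PF$. Their argument uses continued fractions and, as they point out, some formal spectral asymptotics. They ask for an extension to other surfaces, for an intrinsic characterization of the limits, and for a way to read the dilatation of a pseudo-Anosov map from its operator.

We answer these questions by determining $L_\gamma$ up to a bounded operator, uniformly in $\gamma$. Dehn--Thurston coordinates identify $\MF$ with $(\R^2/\pm)^n$, which is the phase space of the odd functions of $n$ variables. A Riemann surface $X$ selects such coordinates, namely those of its short curves, and it selects a Gaussian wave packet, squeezed according to the moduli of their collars. This gives a Toeplitz quantization $f\mapsto\Op_X(f)$ of functions on $\MF$. Our main result, Theorem~\ref{main}, is that
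\begin{equation}\label{intro}
C^{-1}\sqrt{\Ext_X(\lambda)}\ \le\ \bigl\|L_\lambda-\Op_X\bigl(i(\lambda,\cdot)\bigr)\bigr\|\ \le\ C\sqrt{\Ext_X(\lambda)}
\end{equation}
for every curve $\lambda$ and every $X$. Here $i$ is the intersection number, $\Ext$ is extremal length, and $C$ depends on neither $\lambda$ nor $X$.

Any measured foliation $\lambda$ has arbitrarily small extremal length somewhere. The estimate therefore extends to $\lambda$ and determines a self-adjoint operator $L_\lambda$. We deduce that (\ref{ratio}) converges on every surface, in the norm of operators from a Sobolev space $\HH^1$ to $\HH$, with a rate. We know of no earlier norm estimate of this kind, even for the torus, and of no earlier treatment of the limit on closed surfaces, where there is no spine and there are no shear coordinates.

The proof has two parts. First, a change of pants decomposition moves wave packets along the corresponding piecewise linear change of coordinates on $\MF$, up to a bounded error. This is an almost diagonalization in coherent states, a method familiar for Fourier integral operators \cite{CNR}. Second, we add up these errors along the Teichm\"uller ray that contracts $\lambda$. They form a geometric series, as in Tate's construction of the canonical height. The classical results that make this possible are Luo's characterization of intersection functions \cite{Luo}, the Lipschitz estimate of Rees \cite{Re} and Luo--Stong \cite{LS}, and Minsky's formula for extremal length \cite{Mi}. We take the quantum theory itself as known; what we use from it is stated in Section~3.

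Section 2 recalls the classical facts and Section 3 the quantum ones. Section 4 constructs the Toeplitz quantization of $\MF$. Section 5 states and proves the main theorem and applies it to Thurston's classification, and Section 6 lists what remains open. Appendix~A contains the estimate for Kashaev's transform, and Appendix~B proves the lower bound in (\ref{intro}).

\section{Classical Thurston theory}

Let $F=F_g^s$ have genus $g$ and $s\ge0$ punctures, with $2-2g-s<0$ and $n=3g-3+s\ge1$. Let $MC$ be its pure mapping class group. A {\it curve} is the isotopy class of an essential simple closed curve that is not puncture-parallel. Constants $C$ depend only on $F$, on the quantum parameters of Section~3, and on choices made once and for all. We write $A\asymp B$ for $C^{-1}B\le A\le CB$. ``Homogeneous'' means positively homogeneous of degree one.

\subsection{Measured foliations and intersection numbers}

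We write $i_\lambda=i(\lambda,\cdot)$ for $\lambda\in\MF$. Weighted curves are dense in $\MF$. A {\it marking} $\sigma$ is a pants decomposition $P_\sigma$ together with an embedded dual trivalent graph. There are finitely many markings modulo $MC$.

A marking gives Dehn--Thurston coordinates $(m_c,t_c)_{c\in P_\sigma}$, which identify $\MF$ with $(\R^2/\pm)^n$ \cite{PH,LS}. Here $m_c=i(c,\cdot)$, and the Dehn twist $T_c$ adds $m_c$ to $t_c$. Cutting $F$ along $P_\sigma-\{c\}$ leaves a one-holed torus or four-holed sphere $Y_c$ containing $c$. Any two pants decompositions are joined by a chain of moves, each replacing some $c$ by another curve in $Y_c$, which never changes a curve common to the two \cite{HT}.

\begin{proposition}\label{inter}
{\bf 1.} {\rm\cite{FLP,Re,LS}} There are finitely many curves $\gamma_j$ such that $\lambda\mapsto(i(\gamma_j,\lambda))_j$ is a piecewise linear embedding of $\MF$. Put $d(\lambda,\mu)=\sum_j|i(\gamma_j,\lambda)-i(\gamma_j,\mu)|$ and $|\lambda|=d(\lambda,0)$. Then
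\begin{equation}\label{rees}
|i(\lambda,\nu)-i(\mu,\nu)|\le C\,d(\lambda,\mu)\,|\nu| .
\end{equation}

\noindent{\bf 2.} {\rm\cite[Theorem 1]{Luo}} Let a function on curves be extended by zero to puncture-parallel loops. It equals $i_\nu$ for some $\nu\in\MF$ provided that on each incompressible one-holed torus or four-holed sphere $Y\subseteq F$ it is the intersection function of a measured lamination of $Y$, which may meet $\partial Y$.

\smallskip\noindent{\bf 3.} {\rm\cite[Section 2.1]{Luo}} Let $i(c,\nu)>0$ and $w\ge0$, and let $\nu'$ arise from $\nu$ by adding $w$ to $t_c$. Then for all $\lambda$,
\begin{equation}\label{triangle}
|i(\lambda,\nu')-i(\lambda,\nu)|\le w\,i(\lambda,c)\le i(\lambda,\nu')+i(\lambda,\nu).
\end{equation}
\end{proposition}

Luo proves part 3 for multicurves, and the general case follows by homogeneity and continuity. The curves $\gamma_j$ are fixed from now on.

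\subsection{Extremal length}

Let $\mathcal T$ be the Teichm\"uller space of $F$ and $d_{\mathcal T}$ the Teichm\"uller distance. For $X\in\mathcal T$ put $\|\lambda\|_X=\Ext_X(\lambda)^{1/2}$. This function is continuous, homogeneous, and positive away from $0$.

\begin{proposition}\label{ext}
{\bf 1.} {\rm\cite{Ke}} We have $e^{d_{\mathcal T}(X,X')}=\sup_\lambda\|\lambda\|_X/\|\lambda\|_{X'}$. For $\lambda\ne0$ there is a unit speed ray $X_t$ from $X$ with $\|\lambda\|_{X_t}=e^{-t}\|\lambda\|_X$.

\smallskip\noindent{\bf 2.} {\rm\cite{GM}} We have $\|\lambda\|_X=\sup_\nu i(\lambda,\nu)/\|\nu\|_X$. If $\lambda$ and $\mu$ jointly fill $F$, then $\|\lambda\|_X^2=\|\mu\|_X^2=i(\lambda,\mu)$ for some $X$.

\smallskip\noindent{\bf 3.} {\rm\cite{Mi}} For each $X$ there are a marking $\sigma$ and numbers $M_c\ge1$ such that, uniformly in $X$ and $\lambda$,
\begin{equation}\label{minsky}
\|\lambda\|_X^2\asymp\sum_{c\in P_\sigma}\bigl(M_c\,m_c(\lambda)^2+M_c^{-1}t_c(\lambda)^2\bigr).
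\end{equation}
\end{proposition}

In part 3, $\sigma$ is a short marking of $X$, and $M_c$ is comparable to the reciprocal of the hyperbolic length of $c$. See also \cite[Section 5]{ABEM} for this formulation.

\medskip\noindent{\bf Torus Example}~~For $F_1^1$ we have $\MF=\R^2/\pm$, and $i$ is the absolute value of the determinant. The functions $\|\cdot\|_X$ are exactly the Euclidean norms of determinant one.

\section{Quantization}

Fix $\hbar=b^2>0$ and $Q=b+b^{-1}$, and fix a real boundary length, possibly zero, at each puncture. The momentum conjugate to a variable $x$ is $(2\pi i)^{-1}\partial_x$. The momenta of the variables $y$ and $k$ are called $\eta$ and $\tau$.

\subsection{Geodesic length operators}

We use Faddeev's quantum dilogarithm in the form
$$
s_b(x)=\exp\Bigl(-\frac{\pi i x^2}2+\frac{\pi i(2-Q^2)}{24}+\frac14\int_{\R+i0}\frac{e^{-2ixw}}{\sinh(bw)\sinh(w/b)}\frac{dw}w\Bigr).
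$$
It is meromorphic, has modulus one on $\R$, and satisfies $s_b(x)s_b(-x)=1$. Its poles are the points $i(Q/2+jb+j'/b)$ with integers $j,j'\ge0$, and the pole at $iQ/2$ is simple. As ${\rm Re}\,x\to\pm\infty$, the function $s_b(x)e^{\mp\pi ix^2/2}$ tends to a nonzero constant, uniformly in horizontal strips.

Put
\begin{equation}\label{kernel}
\mathcal K(y,k)={\rm sgn}(k)\sqrt{2\sinh(2\pi bk)\sinh(2\pi k/b)}\ \prod_\pm s_b\bigl(y\pm k+\tfrac{iQ}2-i0\bigr).
\end{equation}
By \cite{K2,FT}, the formula $(W^*u)(y)=\int_\R\mathcal K(y,k)u(k)\,dk$ defines a unitary map from the odd functions in $L^2(\R)$ onto $L^2(\R)$. Its inverse $W$ is {\it Kashaev's transform}, and
\begin{equation}\label{kashaev}
W\bigl(2\cosh2\pi by+e^{2\pi b\eta}\bigr)W^*=2\cosh2\pi bk .
\end{equation}

Let $Y$ be a one-holed torus or four-holed sphere, and let $c$ be a curve in it. There is an ideal triangulation $\Delta$ of $Y$ which $c$ crosses only twice; we say that $\Delta$ {\it suits} $c$. The shear coordinates of $\Delta$ are linear in a canonical pair $y,\eta$ and in the signed boundary lengths. The pair can be chosen so that the geodesic operator $2\cosh(L_c/2)$ is the one in parentheses in (\ref{kashaev}). Thus $L_c=W^*(4\pi b|k|)W$. Two triangulations are related by a unitary product of quantum flips $\mathsf K_{\Delta'\Delta}$ \cite{CF,FG2}.

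\medskip\noindent{\bf Torus Example}~~In the notation of \cite{CP}, the shear coordinates $Y,Z$ satisfy $[Y,Z]=4\pi i\hbar$, and $G_X=e^{-(Y+Z)/2}+e^{(Z-Y)/2}+e^{(Y+Z)/2}$. Take $4\pi by=Y+Z$ and $4\pi b\eta=Z-Y$. The proper length of \cite{CP} is $L_c/2$.

\begin{defin}
{\rm A smooth function $\Theta:\R\to\R$ is {\it admissible} if each of its derivatives of order at least two is bounded, and $\Theta'-\theta$ is bounded for some homogeneous function $\theta$. An {\it elementary operator} is $e^{2\pi i\Theta(A)}$, where $\Theta$ is admissible and $A$ is a real linear combination of positions and momenta. A {\it phase} is a finite product of elementary operators involving only positions.}
\end{defin}

Real quadratic polynomials are admissible. By Cauchy's estimates, so are the real multiples of $\arg s_b(x+a)$ for $a\in\R$. A quantum flip consists of a dilogarithm of one shear coordinate and a linear canonical transformation. Hence $\mathsf K_{\Delta'\Delta}$ is a finite product of elementary operators in $y$, $\eta$ and the boundary lengths.

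\subsection{The length representation}

The next theorem collects, in our notation, what we need of the construction of Teschner \cite{T1,T2,T3} and Teschner--Vartanov \cite{TV}; see also \cite{NT,Eb}. Identities between unitary operators are meant up to constant factors. We extend functions on $\R_{>0}^n$ to functions on $\R^n$ that are odd in each variable.

\begin{theorem}\label{rep}
There are a Hilbert space $\HH$, a projective unitary representation $U$ of $MC$ on it, self-adjoint operators $L_\gamma$ for all curves, and, for each marking $\sigma$, a unitary map $V_\sigma$ from $\HH$ onto the odd $L^2$ functions of $(k_c)_{c\in P_\sigma}$, with the following properties.

\smallskip\noindent{\bf 1.} $V_{\varphi\sigma}=V_\sigma U_\varphi^{-1}$, and $V_\sigma L_cV_\sigma^*=4\pi b|k_c|$ for $c\in P_\sigma$.

\smallskip\noindent{\bf 2.} If $P_{\sigma'}=P_\sigma$, then $V_{\sigma'}V_\sigma^*=\exp(\pi i\sum n_ck_c^2)$ with integers $n_c$. With the appropriate sign convention for twists, $V_\sigma U_{T_c}V_\sigma^*=\exp(2\pi ik_c^2)$.

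\smallskip\noindent{\bf 3.} For $c\in P_\sigma$ there are a triangulation $\Delta$ of $Y_c$ suiting $c$ and a phase $N$, even in $k_c$, with the following property. For each other curve $c'$ in $Y_c$ there is a marking $\sigma'$, with $c$ replaced by $c'$, such that
\begin{equation}\label{move}
V_{\sigma'}V_\sigma^*=N'\,W\,\mathsf K_{\Delta'\Delta}\,W^*N .
\end{equation}
Here $\Delta'$ suits $c'$, the phase $N'$ is even in $k_{c'}$, and a boundary curve $d\in P_\sigma$ of $Y_c$ is given the signed length $4\pi bk_d$. The right side is even in each parameter $k_d$.
\end{theorem}

Part 3 says that on $Y_c$ the theory is that of Chekhov and Fock. The phases belong to the normalization of the pairs of pants, for which we take the one of \cite{TV}, where the kernels are even in all lengths. For a four-holed sphere, for instance, the fusion kernel of \cite{T1} is, up to phases,
$$
\int_\R\mathcal K(y+k_2-k_4,k')\prod_\pm s_b(-y-k_2\pm k_1)\,s_b(-y+k_4\pm k_3)\ \mathcal K(y,k)\,dy .
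$$
Since $\mathcal K(y,k')=\overline{\mathcal K(-y,k')}$, this has the form (\ref{move}) with four flips. The consistency relations among the moves are supported in spheres with at most five holes and tori with at most two holes \cite{BK}, which is why the construction includes closed surfaces. For $F_1^1$ there are no parameters $k_d$, and the theorem reduces to the flip representation and Kashaev's diagonalization of $L_c$ and $T_c$.

We define the {\it Sobolev space} $\HH^1$ to be the common domain of the operators $L_{\gamma_j}$, with norm
$$
\|\psi\|_1=\|\psi\|+\sum_j\|L_{\gamma_j}\psi\| .
$$

\section{Quantizing measured foliations}

\subsection{Toeplitz operators}

For $z=(k,\tau)\in\R^{2n}$, let $g_z(x)=2^{n/4}e^{2\pi i\tau\cdot x-\pi|x-k|^2}$. The map $(J\psi)(z)=\langle g_z,\psi\rangle$ is an isometry from $L^2(\R^n)$ into $L^2(\R^{2n})$. For a real Lipschitz function $f$, put
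$$
\Op(f)=J^*fJ\qquad\hbox{on}\qquad D(f)=\{\psi:fJ\psi\in L^2\}.
$$
If $f$ depends only on $k$, then $\Op(f)$ is multiplication by the convolution of $f$ with $|g_0|^2$.

For a set $E$ of indices, let $H_E\subseteq L^2(\R^n)$ consist of the functions that are odd in $k_c$ for each $c\in E$. Let $\PP_E$ be the quotient of $\R^{2n}$ by the sign changes $(k_c,\tau_c)\mapsto(-k_c,-\tau_c)$ for $c\in E$, with the quotient metric. If $f$ is a function on $\PP_E$, then $\Op(f)$ commutes with the corresponding reflections and restricts to $H_E$. We write $\PP$ when $E$ contains all indices. The following facts are standard.

\begin{lemma}\label{toeplitz}
Let $f$ be a real Lipschitz function on $\PP_E$. Then $\Op(f)$ is self-adjoint on $H_E$, the space $D(|z|)\cap H_E$ is a core for it, and
\begin{equation}\label{fJ}
\|fJ\psi-J\Op(f)\psi\|\le C\Lip(f)\|\psi\|\qquad(\psi\in D(f)).
\end{equation}
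For each $z$ there is a unit Schwartz vector $\psi_z\in H_E$, independent of $f$, with
\begin{equation}\label{test}
\|\Op(f)\psi_z-f(z)\psi_z\|\le C\Lip(f).
\end{equation}
\end{lemma}

\pf The kernel of the projection $\Pi=JJ^*$ has modulus $e^{-\pi|z-w|^2/2}$. By Schur's test, $\Pi$ preserves the domain of multiplication by $f$, and $\|[f,\Pi]\|\le C\Lip(f)$. This gives (\ref{fJ}). It also shows that $\Pi f\Pi+(1-\Pi)f(1-\Pi)$ is a bounded symmetric perturbation of $f$, so $\Op(f)$ is self-adjoint.

Let $\rho_R$ be the indicator function of the ball $|z|\le R$, and put $\psi_R=J^*\rho_RJ\psi$ for $\psi\in D(f)$. Then $\psi_R\in D(|z|)$ and $\psi_R\to\psi$, while
$$fJ\psi_R=\Pi\rho_RfJ\psi+[f,\Pi]\rho_RJ\psi\to fJ\psi.$$
This proves the assertion about the core.

Finally, $\|(f-f(z))Jg_z\|\le C\Lip(f)$. Move $z$ by a bounded amount so that $|(k_c,\tau_c)|\ge1$ for all $c$. The projection of $g_z$ to $H_E$ then has norm bounded below, and we normalize it to get $\psi_z$. \qed

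\subsection{Unitary operators and piecewise linear maps}

\begin{defin}
{\rm A unitary map $U:H_E\to H_{E'}$ {\it covers} a homogeneous piecewise linear homeomorphism $\chi:\PP_E\to\PP_{E'}$ {\it with constant} $B$ if $\chi$ is $B$-bi-Lipschitz and, for every real Lipschitz $f$ on $\PP_{E'}$, the operators $U^*\Op(f)U$ and $\Op(f\circ\chi)$ have the same domain and
$$\|U^*\Op(f)U-\Op(f\circ\chi)\|\le B\Lip(f).$$}
\end{defin}

Products and inverses cover products and inverses, with constants depending only on those of the factors. By (\ref{test}), two maps covered by $U$ are at bounded distance from each other, hence equal by homogeneity. In particular, if $U$ commutes with a reflection $k_d\mapsto-k_d$, then $\chi$ commutes with the corresponding sign change. The restriction of $U$ to the functions odd in $k_d$ then covers the quotient map.

To check that $U:H_E\to H_\emptyset$ covers $\chi$, extend $U$ by zero on $H_E^\perp$. It suffices to show that
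\begin{equation}\label{crit}
|\langle g_w,Ug_z\rangle|\le C\,(1+|w-\chi(z)|)^{-2n-2}.
\end{equation}
Indeed, Schur's test then bounds the operator with kernel $(f(w)-f(\chi z))\langle g_w,Ug_z\rangle$ by $C\Lip(f)$. This operator is $fT-T(f\circ\chi)$, where $T=JUJ^*$. So $U^*\Op(f)U$ extends a perturbation of $\Op(f\circ\chi)$ of norm at most $C\Lip(f)$. Both operators are self-adjoint, so their domains agree.

\begin{lemma}\label{elem}
An elementary operator $e^{2\pi i\Theta(A)}$ covers $z\mapsto z+\theta(A(z))v_A$, where $v_A=(-\partial_\tau A,\partial_kA)$. For fixed $\Theta$, the constant is uniform as $A$ ranges over a bounded set. A unitary dilation of the variables covers the corresponding linear map, uniformly if the dilation factors are bounded above and below.
\end{lemma}

\pf The metaplectic operators of the group $U(n)$ permute the vectors $g_z$ up to scalars and rotate $z$. So we may assume that $A=\alpha k_1$ with $\alpha$ bounded, and then that $n=1$. Write
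$$\Theta(\alpha x)=\Theta(\alpha k)+\alpha\Theta'(\alpha k)(x-k)+r(x-k).$$
The functions $e^{2\pi ir}g_0$ form a bounded set in Schwartz space as $k$ and $\alpha$ vary. Hence $\langle g_w,e^{2\pi i\Theta(A)}g_z\rangle$ decreases rapidly, and uniformly, in the distance from $w$ to $(k,\tau+\alpha\Theta'(\alpha k))$. Since $\Theta'-\theta$ is bounded, (\ref{crit}) follows. For a dilation, the left side of (\ref{crit}) is a Gaussian in $w-\chi(z)$. \qed

\begin{lemma}\label{Wlemma}
The operator $W^*$ covers the map $\chi_W:\R^2/\pm\to\R^2$ given by
$$
y=\tfrac12\bigl(|k-\tau|-|k+\tau|\bigr),\qquad\eta=\min\bigl(|k|,\,2|k|-|\tau|\bigr).
$$
The same holds in the presence of further variables on which $W^*$ does not act.
\end{lemma}

The proof is in Appendix~A. Notice that $|k|=\max(|y|,\eta)$, which is the tropical form of (\ref{kashaev}).

Apply these lemmas to the factors of (\ref{move}), and then pass to odd functions of the parameters $k_d$. Together with Theorem~\ref{rep}.2, this shows that every $V_{\sigma'}V_\sigma^*$ covers a map $\chi_{\sigma'\sigma}:\PP\to\PP$. These maps are the transition functions of $\MF$:

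\begin{proposition}\label{coords}
Each marking $\sigma$ determines homogeneous piecewise linear coordinates $(k,\tau):\MF\to\PP$, equivariantly under $MC$, with transition maps $\chi_{\sigma'\sigma}$. In these coordinates $T_c$ adds $2k_c$ to $\tau_c$, and
\begin{equation}\label{DT}
m_c=4\pi b|k_c|,\qquad\bigl|\,|t_c|-2\pi b|\tau_c|\,\bigr|\le C\sum_dm_d .
\end{equation}
Given $k$, the coordinate $\tau_c$ determines, and is determined by, the restriction of the foliation to $Y_c$.
\end{proposition}

\pf For a curve $\gamma$, choose $\sigma'$ with $\gamma\in P_{\sigma'}$, and put $I_\gamma=4\pi b|k_\gamma|\circ\chi_{\sigma'\sigma}$. Then $V_\sigma L_\gamma V_\sigma^*-\Op(I_\gamma)$ is bounded. By (\ref{test}) and homogeneity this property determines $I_\gamma$, so $I_\gamma$ does not depend on $\sigma'$.

Fix $z\in\PP$. We check the hypothesis of Proposition~\ref{inter}.2 for $\gamma\mapsto I_\gamma(z)$. After changing the marking, we may assume that the subsurface is $Y_c$ with $c\in P_\sigma$. Apply to $z$ the map covered by $W^*N$. The result assigns a real number to each edge of $\Delta$. These numbers are the shear coordinates of a measured lamination $\nu_c$ of $Y_c$ \cite{FG1}. Its boundary measures are the numbers $4\pi b|k_d|$, and they vanish at the punctures of $F$, because constants do not contribute to homogeneous maps.

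The function $\phi^\hbar(x)$ in the quantum flip differs from $\max(x,0)$ by a bounded amount. By Lemma~\ref{elem}, the map covered by $\mathsf K_{\Delta'\Delta}$ therefore acts on the edge variables as the change of shear coordinates of laminations \cite[Section 4.6]{CP}. In a triangulation suiting $c'$, the intersection number with $c'$ is $4\pi b\max(|y|,\eta)$. So (\ref{move}) and Lemma~\ref{Wlemma} give $I_{c'}(z)=i(c',\nu_c)$ for every curve $c'$ in $Y_c$.

By Luo's theorem, $I_\gamma(z)=i(\gamma,\nu(z))$ for a unique $\nu(z)\in\MF$. The map $\nu$ is homogeneous and piecewise linear, since the functions $I_{\gamma_j}$ are. For fixed values of the other $k_d$, the map $\pm(k_c,\tau_c)\mapsto\nu_c$ is a bijection onto the laminations of $Y_c$ with the given boundary measures, because $\chi_W$ is a bijection. By the Dehn--Thurston theorem, a foliation is determined by its restrictions to the $Y_c$, and these may be prescribed freely once the numbers $m_c$ are fixed. So $\nu$ is bijective, and the coordinates are its inverse.

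Equivariance and the action of $T_c$ follow from parts 1 and 2 of Theorem~\ref{rep}. For the inequality in (\ref{DT}) we may assume, by continuity, that all $k_d>0$. Then $t_c-2\pi b\tau_c$ is invariant under all the twists $T_d$. After twisting we have $|t_d|\le m_d$ for all $d$, and homogeneity gives the bound. \qed

From now on $(k,\tau)$ denotes these coordinates on $\MF$.

\subsection{Frames}

\begin{defin}
{\rm A {\it frame} $\m=(\sigma,M)$ is a marking together with numbers $M_c\ge1$ for $c\in P_\sigma$. It identifies $\MF$ with $\PP$ through the rescaled coordinates $(M_c^{1/2}k_c,\,M_c^{-1/2}\tau_c)$. We write $\Lip_\m$ for Lipschitz constants in these coordinates, and put
$$|\lambda|_\m^2=\sum_c\bigl(M_ck_c^2+M_c^{-1}\tau_c^2\bigr).$$
Let $V_\m$ be $V_\sigma$ followed by the unitary change to the variables $M_c^{1/2}k_c$. For a Lipschitz function $f$ on $\MF$, expressed in the rescaled coordinates, put
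$$J_\m=JV_\m,\qquad\Op_\m(f)=V_\m^*\Op(f)V_\m .$$}
\end{defin}

By (\ref{DT}), every curve $c$ satisfies
\begin{equation}\label{short}
|c|_\m=\frac{M_c^{-1/2}}{2\pi b}\quad\hbox{if }c\in P_\sigma,\qquad|c|_\m\ge\frac1{4\pi b}\quad\hbox{if }c\notin P_\sigma .
\end{equation}
By (\ref{minsky}) and (\ref{DT}), and since $M_c\ge1$, there is a constant $\kappa_0$ such that every $X\in\mathcal T$ has a frame with
$$\kappa_0^{-1}\|\cdot\|_X\le|\cdot|_\m\le\kappa_0\|\cdot\|_X.$$
We fix $\kappa_0$ and call any such frame {\it adapted} to $X$. The operator $\Op_X$ of the introduction is $\Op_\m$ for any adapted frame.

\section{On quantizing Thurston's boundary}

\subsection{The main theorem}

For a weighted multicurve $\lambda=\sum w_cc$, put $L_\lambda=\sum w_cL_c$ and ${\rm p.l.}(\lambda)=L_\lambda/2$. This is a multiplication operator in any marking that contains the curves $c$. Let ${\rm g.l.}$ be any continuous homogeneous function on $\MF$ that is positive away from $0$, for instance the combinatorial length on a spine if $s>0$.

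\begin{theorem}\label{main}
Let $F$ be any surface as in Section~2, closed or not, and let $\hbar>0$. The length operators of weighted multicurves extend to a family of self-adjoint operators $L_\lambda\ge0$, for $\lambda\in\MF$, with the following properties.

\smallskip\noindent{\bf 1.} For every $X\in\mathcal T$ and every frame $\m$ adapted to $X$, the operators $L_\lambda$ and $\Op_\m(i_\lambda)$ have the same domain, and
\begin{equation}\label{mainest}
C^{-1}\|\lambda\|_X\le\|L_\lambda-\Op_\m(i_\lambda)\|\le C\|\lambda\|_X .
\end{equation}
The upper bound determines $L_\lambda$ uniquely.

\smallskip\noindent{\bf 2.} We have $L_{w\lambda}=wL_\lambda$ for $w>0$, and $U_\varphi L_\lambda U_\varphi^*=L_{\varphi\lambda}$. The map $\lambda\mapsto L_\lambda$ is injective, and the spectrum of $L_\lambda$ is $[0,\infty)$ for $\lambda\ne0$.

\smallskip\noindent{\bf 3.} The space $\HH^1$ is a core for every $L_\lambda$. If $|\lambda|,|\mu|\le1$ and $\delta=d(\lambda,\mu)$, then
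\begin{equation}\label{holder}
\|(L_\lambda-L_\mu)\psi\|\le C\bigl(\delta\,\|\psi\|_1+\delta^{1/2}\|\psi\|\bigr)\qquad(\psi\in\HH^1).
\end{equation}

\noindent{\bf 4.} If multicurves $\hat C_\beta$ converge to $[\lambda]$ in $\PF$, then
$$
\frac{{\rm p.l.}(\hat C_\beta)}{{\rm g.l.}(\hat C_\beta)}\ \longrightarrow\ \frac{L_\lambda}{2\,{\rm g.l.}(\lambda)}
$$
in the norm of operators $\HH^1\to\HH$, and also in the strong resolvent sense.
\end{theorem}

For $F=F_1^1$, part 4 implies the weak convergence stated in \cite{CP}.

\subsection{Proof of the main theorem}

\subsubsection{Intersection numbers in a frame}

\begin{lemma}\label{lip}
For all frames $\m$ and all $\lambda$, we have $\Lip_\m(i_\lambda)\le C|\lambda|_\m$.
\end{lemma}

\pf Let $\m=(\sigma,M)$. We first work in the unscaled coordinates of $\sigma$, with norm $|\cdot|_\sigma$. There are finitely many markings modulo $MC$. So (\ref{rees}) bounds all partial derivatives of $i_\mu$ by $C|\mu|_\sigma$ almost everywhere, for every $\mu$.

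Let $(k^\lambda,\tau^\lambda)$ be the coordinates of $\lambda$. By continuity we may assume that all $k_c^\lambda>0$. Put $\Sigma=\sum_ck_c^\lambda$. For $T=\prod T_c^{n_c}$, invariance of the intersection number gives
\begin{equation}\label{twist}
i_{T\mu}(k,\tau)=i_\mu\bigl(k,(\tau_c-2n_ck_c)_c\bigr).
\end{equation}
Take $\mu=\lambda$ and $T=T_c^j$ with $j>0$. We get
$$|\partial_{k_c}i_\lambda-2j\,\partial_{\tau_c}i_\lambda|\le C\bigl(|\lambda|_\sigma+jk_c^\lambda\bigr).$$
Letting $j\to\infty$ gives $|\partial_{\tau_c}i_\lambda|\le Ck_c^\lambda$.

Next write $\lambda=T\mu$, where $|\tau_c^\mu|\le k_c^\mu=k_c^\lambda$ and $|n_c|k_c^\lambda\le|\tau_c^\lambda|$ for all $c$. Then $|\mu|_\sigma\le C\Sigma$. By (\ref{twist}) and the bound just proved, applied to $\mu$, we have $|\partial_{k_c}i_\lambda|\le C(\Sigma+|\tau_c^\lambda|)$.

In the rescaled coordinates the two bounds become $CM_c^{1/2}k_c^\lambda$ and $CM_c^{-1/2}(\Sigma+|\tau_c^\lambda|)$. Both are at most $C|\lambda|_\m$. \qed

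\subsubsection{Change of frame}

\begin{lemma}\label{change}
Suppose that $\kappa^{-1}|\cdot|_\m\le|\cdot|_{\m'}\le\kappa|\cdot|_\m$. For every Lipschitz $f$, the operators $\Op_\m(f)$ and $\Op_{\m'}(f)$ have the same domain, and
$$\|\Op_\m(f)-\Op_{\m'}(f)\|\le C(\kappa)\Lip_\m(f).$$
\end{lemma}

\pf We know that $V_{\m'}V_\m^*$ covers the change of rescaled coordinates. We must bound its constant in terms of $\kappa$, and ``bounded'' below has this meaning. Let $\m=(\sigma,M)$, $\m'=(\sigma',M')$ and $E=P_\sigma\cap P_{\sigma'}$. Using $MC$, we may take $\sigma$ from a fixed finite list.

By (\ref{short}), the numbers $M_c$ and $M'_c$ with $c\notin E$ are at most $4\kappa^2$. Let $d\in P_{\sigma'}-E$. Then $|d|_\m\le\kappa/2\pi b$, so the $\sigma$-coordinates of $d$ with indices outside $E$ are bounded. For $c\in E$ we have $m_c(d)=t_c(d)=0$, so the remaining coordinates are bounded by (\ref{DT}). Thus $P_{\sigma'}$ belongs to a finite list depending only on $\kappa$.

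For each member of this list, fix a chain of moves as in parts 2 and 3 of Theorem~\ref{rep} which leads from $\sigma$ to a marking $\sigma''$ with $P_{\sigma''}=P_{\sigma'}$ and never changes a curve of $E$. Put $M''_c=M_c$ for $c\in E$, and $M''_c=1$ otherwise. We pass from $\m$ to $\m'$ in three steps:
$$(\sigma,M)\to(\sigma,M'')\to(\sigma'',M'')\to(\sigma',M').$$
The first step is a bounded dilation.

Before rescaling, the second step is a fixed product of operators $W^{\pm1}$ in variables outside $E$ and of elementary operators $e^{2\pi i\Theta(A)}$ in which no $\tau_c$ with $c\in E$ occurs. Rescaling does not affect the factors $W^{\pm1}$. In each $A$ it multiplies the coefficient of $k_c$, for $c\in E$, by $M_c^{-1/2}\le1$. By Lemmas~\ref{elem} and~\ref{Wlemma}, the second step has bounded constant, however large the $M_c$ are.

It follows that the norms of the last two frames have bounded ratio. These frames have the same pants decomposition, so by (\ref{short}) the ratios $M'_c/M''_c$ are bounded above and below. By Theorem~\ref{rep}.2, the third step is multiplication by $\exp(\pi i\sum n_cx_c^2/M''_c)$ in the rescaled variables $x_c$, followed by a bounded dilation. It covers a linear map, whose norm is bounded because the norms of the two frames are comparable. Hence the numbers $n_c/M''_c$ are bounded, and Lemma~\ref{elem} applies once more. \qed

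Any two frames satisfy the hypothesis for some $\kappa$. In particular, $L_\gamma-\Op_\m(i_\gamma)$ is bounded for every curve and every frame. Since $\sum_ji_{\gamma_j}$ is comparable to $|\cdot|_\m$ for fixed $\m$, the space $V_\m\HH^1$ is the odd part of $D(|z|)$. By Lemma~\ref{toeplitz}, $\HH^1$ is a core for all the operators $\Op_\m(f)$.

\subsubsection{Summation along a Teichm\"uller ray}

First let $\lambda=\sum w_cc$ be a weighted multicurve, and let $\m$ be adapted to $X$. Let $X_t$ be the ray of Proposition~\ref{ext}.1. Choose frames $\m_j$ adapted to $X_j$ for $j=0,1,2,\dots$, with $\m_0=\m$. Consecutive frames satisfy the hypothesis of Lemma~\ref{change} with $\kappa=e\kappa_0^2$. With Lemma~\ref{lip}, this gives
\begin{equation}\label{step}
\|\Op_{\m_{j+1}}(i_\lambda)-\Op_{\m_j}(i_\lambda)\|\le C\|\lambda\|_{X_j}=Ce^{-j}\|\lambda\|_X .
\end{equation}

By Proposition~\ref{ext}.2, each component satisfies $w_c\|c\|_{X_j}\le\|\lambda\|_{X_j}\to0$. By (\ref{short}), $c$ is a pants curve of $\m_j$ for large $j$, and $M_c\to\infty$. In the marking of $\m_j$, the operator $L_\lambda$ is then multiplication by $4\pi b\sum w_c|k_c|$. The operator $\Op_{\m_j}(i_\lambda)$ is multiplication by the convolution of the same function with Gaussians of widths $M_c^{-1/2}$. Therefore
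$$\|\Op_{\m_j}(i_\lambda)-L_\lambda\|\le C\sum w_cM_c^{-1/2}\to0 .$$
Summing (\ref{step}) proves the upper bound in (\ref{mainest}) for weighted multicurves.

Consequently, if $\m$ and $\m'$ are adapted to any two points $X$ and $X'$, then
\begin{equation}\label{cauchy}
\|\Op_\m(i_\lambda)-\Op_{\m'}(i_\lambda)\|\le C\bigl(\|\lambda\|_X+\|\lambda\|_{X'}\bigr)
\end{equation}
for weighted multicurves $\lambda$. For a fixed frame and $\psi\in\HH^1$, the vector $\Op_\m(i_\lambda)\psi$ is continuous in $\lambda$, by (\ref{rees}). So (\ref{cauchy}) holds for all $\lambda\in\MF$.

Now fix any $\lambda$, and let $X'$ vary so that $\|\lambda\|_{X'}\to0$. By (\ref{cauchy}), the bounded symmetric operators $\Op_{\m'}(i_\lambda)-\Op_\m(i_\lambda)$ converge in norm, and the limit does not depend on the choice of $X'$ or $\m'$. Define
$$L_\lambda=\Op_\m(i_\lambda)+\lim\bigl(\Op_{\m'}(i_\lambda)-\Op_\m(i_\lambda)\bigr).$$
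This operator is self-adjoint, independent of $\m$, and nonnegative because $i_\lambda\ge0$. It satisfies the upper bound in (\ref{mainest}). No other operator does, since $\inf_X\|\lambda\|_X=0$.

Homogeneity and equivariance follow from this uniqueness, because $U_\varphi\Op_\m(i_\lambda)U_\varphi^*=\Op_{\varphi\m}(i_{\varphi\lambda})$ and $\varphi\m$ is adapted to $\varphi X$. By Lemmas~\ref{toeplitz} and~\ref{lip}, we also have
\begin{equation}\label{intertw}
\|i_\lambda J_\m\psi-J_\m L_\lambda\psi\|\le C\|\lambda\|_X\|\psi\|
\end{equation}
on the domain of $L_\lambda$. Likewise, for each $X$ and $\nu$ there is a unit vector $\psi_\nu\in\HH^1$ such that
\begin{equation}\label{approx}
\|L_\lambda\psi_\nu-i(\lambda,\nu)\psi_\nu\|\le C\|\lambda\|_X\qquad\hbox{for all }\lambda.
\end{equation}
If $L_\lambda=L_\mu$, then (\ref{approx}) shows that $i_\lambda-i_\mu$ is bounded, so $\lambda=\mu$. If $\lambda\ne0$, then $i(\lambda,\nu)$ takes every value in $[0,\infty)$. Letting $\|\lambda\|_X\to0$ in (\ref{approx}) shows that each such value lies in the spectrum. This proves part 2. The lower bound in (\ref{mainest}), which is not used below, is proved in Appendix~B.

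\subsubsection{The rate of convergence}

Fix $X_0\in\mathcal T$, so that $\|\cdot\|_{X_0}\asymp|\cdot|$. To prove (\ref{holder}) we may assume that $\lambda\ne0$ and $0<\delta\le2$. Let $X$ be the point at time $t=\frac12\log(2/\delta)$ on the ray from $X_0$ that contracts $\lambda$, and let $\m$ be adapted to $X$.

By Proposition~\ref{ext}.1, we have $\|\lambda\|_X\le Ce^{-t}$, $\|\gamma_j\|_X\le Ce^t$, and $|\nu|\le Ce^t\|\nu\|_X$ for all $\nu$. By Proposition~\ref{ext}.2 and (\ref{rees}),
$$\|\mu\|_X\le\|\lambda\|_X+C\delta e^t\le C\delta^{1/2}.$$
So replacing $L_\lambda-L_\mu$ by $\Op_\m(i_\lambda-i_\mu)$ changes it by an operator of norm at most $C\delta^{1/2}$. Moreover, $|i_\lambda-i_\mu|\le C\delta\sum_ji_{\gamma_j}$. Hence (\ref{intertw}) gives
$$
\|\Op_\m(i_\lambda-i_\mu)\psi\|\le C\delta\sum_j\|i_{\gamma_j}J_\m\psi\|\le C\delta\bigl(\|\psi\|_1+e^t\|\psi\|\bigr).
$$
This proves part 3.

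For part 4, the foliations $\hat C_\beta/{\rm g.l.}(\hat C_\beta)$ converge to $\lambda/{\rm g.l.}(\lambda)$. Convergence in norm follows from (\ref{holder}) and homogeneity. Convergence on a common core implies strong resolvent convergence. \qed

\subsection{Commutators and Thurston's classification}

\begin{cor}
For all $\lambda,\mu\in\MF$,
$$\bigl\|\,[e^{iL_\lambda},e^{iL_\mu}]\,\bigr\|\le C\,i(\lambda,\mu)^{1/2}.$$
In particular, if $i(\lambda,\mu)=0$, then the spectral projections of $L_\lambda$ and $L_\mu$ commute.
\end{cor}

\pf Filling pairs are dense, and $e^{iL_\lambda}$ is strongly continuous in $\lambda$. So we may assume that $\lambda$ and $\mu$ fill, and take $X$ as in Proposition~\ref{ext}.2. By (\ref{intertw}) and Duhamel's formula, $J_\m$ intertwines $e^{iL_\lambda}$ and $e^{iL_\mu}$ with two unitary multiplication operators, up to errors of norm $C\,i(\lambda,\mu)^{1/2}$. Multiplication operators commute, and $J_\m$ is an isometry. For the last assertion, apply the estimate to all positive multiples of $\lambda$ and $\mu$. \qed

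\begin{cor}
Each $U_\varphi$ preserves $\HH^1$, and
$$\|U_\varphi\|_{\HH^1\to\HH^1}\asymp e^{d_{\mathcal T}(X_0,\varphi X_0)}\qquad(\varphi\in MC).$$
The class $\varphi$ has finite order if and only if the powers of $U_\varphi$ are uniformly bounded on $\HH^1$. It is reducible if and only if $U_\varphi$ commutes with the length operator of a nonempty multicurve. If $\varphi$ is pseudo-Anosov, then its dilatation is the spectral radius of $U_\varphi$ on $\HH^1$.
\end{cor}

\pf By (\ref{holder}) and homogeneity, $\|L_\lambda\|_{\HH^1\to\HH}\le C|\lambda|$. By (\ref{approx}) with $X=X_0$,
$$\|L_\lambda\psi_{R\nu}\|\big/\|\psi_{R\nu}\|_1\to i(\lambda,\nu)/|\nu|\qquad\hbox{as }R\to\infty.$$
Taking $\nu=\gamma_j$ gives $\|L_\lambda\|_{\HH^1\to\HH}\asymp|\lambda|\asymp\sup_\nu i(\lambda,\nu)/|\nu|$. Since $\|U_\varphi\psi\|_1=\|\psi\|+\sum_j\|L_{\varphi^{-1}\gamma_j}\psi\|$, we obtain
$$
\|U_\varphi\|_{\HH^1\to\HH^1}\asymp\sum_j|\varphi^{-1}\gamma_j|\asymp\sup_\nu\frac{|\varphi\nu|}{|\nu|}\asymp e^{d_{\mathcal T}(X_0,\varphi X_0)} .
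$$
The criterion for finite order follows because $MC$ acts properly on $\mathcal T$. The criterion for reducibility follows from Theorem~\ref{main}.2. For a pseudo-Anosov class, $d_{\mathcal T}(X_0,\varphi^jX_0)/j$ tends to the logarithm of the dilatation, and Gelfand's formula gives the spectral radius. \qed

\noindent{\bf Torus Example}~~For $\varphi\in SL_2({\mathbb Z})$, the norm of $U_\varphi$ on $\HH^1$ is comparable to the norm of the matrix $\varphi$, and the two have the same spectral radius.

\section{Conclusion}

The quantum length of a measured foliation is the limit of its quantized intersection function as its extremal length tends to zero, and (\ref{mainest}) gives the exact order of the error. Three questions remain open here.

First, classical length is a Lipschitz function of the foliation. We do not know whether the term $\delta^{1/2}\|\psi\|$ in (\ref{holder}) can be dropped.

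Second, Wolpert's cosine formula suggests that $[L_\lambda,L_\mu]$ is bounded, with norm proportional to $\hbar\,i(\lambda,\mu)$. We have proved only the weaker bound of Section~5.3.

Third, our constants depend on $\hbar$. An estimate uniform as $\hbar\to0$ should have hyperbolic length in place of the intersection function as its symbol.

\appendix

\section{Kashaev's transform in coherent states}

We prove Lemma~\ref{Wlemma}. For $k\ge0$, the map $\chi_W$ equals $(-\tau,k)$ if $|\tau|\le k$, and equals $(\mp k,2k-|\tau|)$ if $\pm\tau\ge k$. So it is a piecewise linear homeomorphism from $\R^2/\pm$ to $\R^2$. We show that $\langle g_w,W^*g_z\rangle$ decreases faster than any power of $|w-\chi_W(z)|$. Further variables only contribute a Gaussian factor, so this proves (\ref{crit}).

Write $\langle x\rangle=(1+x^2)^{1/2}$ and $\Theta(x)=x\langle x\rangle/4$. Then $\Theta$ is admissible, with $\theta(x)=|x|/2$. The asymptotics of $s_b$ and Cauchy's estimates give
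\begin{align*}
x\,s_b(x+iQ/2)&=\langle x\rangle\,e^{-\pi Q\langle x\rangle/2}\,e^{2\pi i\Theta(x)}\,r_1(x),\\
|k|^{-1}\sqrt{\sinh(2\pi bk)\sinh(2\pi k/b)}&=\langle k\rangle^{-1}e^{\pi Q\langle k\rangle}\,r_2(k),
\end{align*}
where $r_1$ and $r_2$ are smooth and bounded, as are all their derivatives. We also have
$$
\frac{2k}{(y-k-i0)(y+k-i0)}=\frac1{y-k-i0}-\frac1{y+k-i0}.
$$
Substituting in (\ref{kernel}), we obtain
$$
\mathcal K(y,k)=e^{2\pi i(\Theta(y+k)+\Theta(y-k))}\sum_\pm S_\pm(y,k)\,\frac{\langle y\mp k\rangle}{y\mp k-i0}.
$$
Put $h=\max(|y|-|k|,0)$, so that $\frac12(|y+k|+|y-k|)-|k|=h$. The smooth function $S_\pm$ and each of its derivatives are bounded by a constant times $\langle y\pm k\rangle\langle k\rangle^{-1}e^{-\pi Qh}$, and hence by a constant times $e^{-h}$.

Let $w=(y_0,\eta)$ and $z=(k_0,\tau)$. Since $\mathcal K$ is odd in $k$, the number $\langle g_w,W^*g_z\rangle$ is the Fourier transform, at the frequency $(\eta,-\tau)$, of $\mathcal K$ times a Gaussian centered at $(y_0,k_0)$. Expand the exponent to first order at that point, as in Lemma~\ref{elem}. The product of the exponential, $S_\pm$, and the Gaussian is then the product of three factors: the number $e^{-h(y_0,k_0)}$, a plane wave of frequency $\xi(y_0,k_0)$, where
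$$
\xi(y,k)=\Bigl(\max(|y|,|k|),\ \tfrac12\bigl(|y+k|-|y-k|\bigr)\Bigr),
$$
and the translate to $(y_0,k_0)$ of a function from a fixed bounded subset of Schwartz space.

Now write $\langle x\rangle/(x-i0)=u(x)+\rho(x)/(x-i0)$, where $\rho\in C_c^\infty(\R)$, and $u$ is bounded together with all its derivatives. The terms containing $u$ decrease rapidly in $h(y_0,k_0)$ and in $|(\eta,-\tau)-\xi(y_0,k_0)|$. Since $\xi$ is Lipschitz, they decrease rapidly in the distance from $(w,z)$ to
$$\Lambda_0=\{|y|\le|k|,\ (\eta,-\tau)=\xi(y,k)\}.$$

In the other terms, the factor $\rho(y\mp k)$ makes all Schwartz seminorms decrease rapidly in $|y_0\mp k_0|$. The Fourier transform of $1/(y\mp k-i0)$ is a constant multiple of Lebesgue measure on the half-line $\{-a(1,\mp1):a\ge0\}$. Convolving with it, we see that these terms decrease rapidly in the distance from $(w,z)$ to
$$\Lambda_\pm=\{y=\pm k,\ (\eta,-\tau)=\xi(y,k)-a(1,\mp1),\ a\ge0\}.$$

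On $\Lambda_0$ we have $\eta=|k|$ and $\tau=-y\,{\rm sgn}\,k$. On $\Lambda_\pm$ we have $\eta=|k|-a$ and $\tau=\mp(|k|+a)$. So all three sets lie in the graph of $\chi_W$. Since $\chi_W$ is Lipschitz, the distance from $(w,z)$ to its graph is at least $C^{-1}|w-\chi_W(z)|$. \qed

\section{The lower bound}

Since $0$ lies in the spectrum of $L_\lambda$, the lower bound in (\ref{mainest}) follows from
\begin{equation}\label{gap}
\Op_\m(i_\lambda)\ge C^{-1}|\lambda|_\m .
\end{equation}
This inequality is an immediate consequence of the next two lemmas. Call a set $\Omega\subseteq\R^{2n}$ {\it $(r,R)$-dense} if every ball of radius $R$ contains a ball of radius $r$ lying in $\Omega$.

\begin{lemma}
There are $r$, $R$ and $C$ such that, for all $\m$ and $\lambda$, the set where $i_\lambda\ge C^{-1}|\lambda|_\m$ is $(r,R)$-dense in the rescaled coordinates of $\m$.
\end{lemma}

\pf Let $\m=(\sigma,M)$, with $\sigma$ taken from a finite list. For each $c\in P_\sigma$ fix another curve $\hat c$ in $Y_c$. The function $i_{\hat c}+\sum_d|k_d|$ depends only on $(k,\tau_c)$. It is continuous, homogeneous, and positive for $(k,\tau_c)\ne0$, so it is at least $C^{-1}|\tau_c|$. It follows that $|\lambda|_\m\le C\,w\,i(\lambda,\alpha)$ for one of the pairs
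$$(\alpha,w)=(c,M_c^{1/2})\quad\hbox{or}\quad(\alpha,w)=(\hat c,M_c^{-1/2}),\qquad c\in P_\sigma .$$

Let $\nu$ cross all the curves $c$ and $\hat c$; such $\nu$ are dense. Let $\nu'$ arise from $\nu$ by twisting by $w$ about $\alpha$. We claim that $\nu$ and $\nu'$ are at bounded distance in the rescaled coordinates.

If $\alpha=c$, then by Proposition~\ref{coords} only $\tau_c$ changes. By the first inequality in (\ref{triangle}), it changes at bounded speed, hence by $O(M_c^{1/2})$ in total. If $\alpha=\hat c$, the same argument in the marking $\sigma'$ of (\ref{move}) shows that only $\tau_{\hat c}$ changes, by $O(M_c^{-1/2})$. The map covered by (\ref{move}) is bi-Lipschitz and fixes $k_d$ for $d\ne c$. So in $\sigma$ these $k_d$ do not change, and all other coordinates change by $O(M_c^{-1/2})$. This proves the claim in both cases.

By the second inequality in (\ref{triangle}), $i_\lambda\ge\frac12w\,i(\lambda,\alpha)$ at $\nu$ or at $\nu'$. By Lemma~\ref{lip}, half of this bound holds on a ball of fixed radius about that point. \qed

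The second lemma is a known sampling inequality for Fock space; compare \cite{JPR}. We include a proof.

\begin{lemma}
If $\Omega$ is $(r,R)$-dense, then $\int_\Omega|J\psi|^2\ge C(r,R)^{-1}\|\psi\|^2$ for all $\psi\in L^2(\R^n)$.
\end{lemma}

\pf Recall that $|J\psi(z)|=|G(z)|e^{-\pi|z|^2/2}$, where $G$ is entire for a suitable identification of $\R^{2n}$ with ${\mathbb C}^n$. Translates of $|J\psi|$ have the same form. Let $\|\psi\|=1$ and $\varepsilon=\int_\Omega|J\psi|^2>0$, and put
$$
a_1(z)=\int_{B(z,1)}|J\psi|^2,\quad a_2(z)=\int e^{-|w-z|}|J\psi(w)|^2dw,\quad a_3(z)=\frac1\varepsilon\int_{\Omega\cap B(z,R)}|J\psi|^2 .
$$
The integrals of these functions over $\R^{2n}$ depend only on $n$ and $R$. So $a_2(z)+a_3(z)\le C(R)\,a_1(z)$ at some point $z$. Translate this point to the origin, and rescale $\psi$ so that $a_1(0)=1$.

Suppose that $\varepsilon\to0$ along a sequence of pairs $(\psi,\Omega)$. The bound on $a_2$ makes the functions $G$ a normal family. A limit function is nonzero because $a_1(0)=1$. By the bound on $a_3$, it vanishes on a ball of radius $r$. This is impossible for an entire function. \qed

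\end{document}
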